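\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zset}{{\mathbb Z}}
\newcommand{\Qset}{{\mathbb Q}}
\newcommand{\Cset}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\go}{G^{\circ}}
\newcommand{\bb}{\bar\beta}
\newcommand{\rr}{{\mathfrak r}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Components of Noetherian Hopf algebras]
{Components of Noetherian Hopf algebras\\ and residual finite-dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

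\begin{abstract}
We show that a Noetherian Hopf algebra need not be residually
finite-dimensional, thus answering a question of Skryabin. There are
counterexamples over every field which is not algebraic over a finite field.
They are affine and involutory, and have Gelfand--Kirillov dimension $2$, the
least possible value. In characteristic zero they may be taken cosemisimple,
or pointed.

We give a necessary and sufficient condition for residual
finite-dimensionality of the function algebra of any linear algebraic group
twisted along a torus, and another one for a family of pointed Hopf algebras.
The largest residually finite-dimensional quotient may fail to be normal. We
also answer a question of Brown and Goodearl, by showing that the minimal prime
factors of a Noetherian Hopf algebra need not be Morita equivalent. As an
example, we prove that a generic $\theta$-deformation of $\Orth(m)$ fails to be
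residually finite-dimensional exactly when $m\geq8$ is a multiple of $4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The classical examples of Noetherian Hopf algebras have enough
finite-di\-men\-sional representations to separate their elements. For the
function algebra of an algebraic group this is the Nullstellensatz. For the
enveloping algebra of a finite-dimensional complex Lie algebra it is
Harish-Chandra's refinement of Ado's theorem \cite{HC}, and for the group
algebra of a polycyclic-by-finite group it follows from the residual finiteness
of the group. An algebra with this property is called \emph{residually
finite-dimensional}.

For a Hopf algebra $H$ the property means that the finite dual is dense in the
full dual. The action of the finite dual on $H$ can then take the place of the
translations of an algebraic group. S.~Skryabin has obtained general structure
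theorems along these lines. For instance, if $H$ is Noetherian and residually
finite-dimensional, then every right Noetherian right coideal subalgebra has a
right Artinian quotient ring, and $H$ is left flat over it
\cite[Theorem 4.5]{Sk}.

He asked whether the second hypothesis is redundant: \emph{is every Noetherian
Hopf algebra residually finite-dimensional?} We refer to \cite{Sk},
\cite[Question 2]{And} and \cite[Section 3.3]{HTWZ}. Other properties expected
of Noetherian Hopf algebras have recently been established in full generality,
such as bijectivity of the antipode, by A.~Sciandra \cite{Sci}. As for
Skryabin's question, H.~Huang, X.~Tang, X.~Wang and J.~J.~Zhang have given a
positive answer for Hopf algebras satisfying a polynomial identity
\cite[Corollary 3.3]{HTWZ}.

A second question suggested by algebraic groups concerns the components.
K.~A.~Brown and K.~R.~Goodearl asked in 2014 whether the minimal prime factors
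of a Noetherian Hopf algebra over an algebraically closed field are Morita
equivalent, and whether they have the same Gelfand--Kirillov dimension; see the
introduction of \cite{ZZ}. In that paper W.~Zhao and J.~Zhou prove that the
dimensions always agree.

We shall answer in the negative both Skryabin's question and the question on
Morita equivalence. The reason is the same in the two cases, and the proofs are
elementary. In a disconnected quantum group, a component other than that of the
identity need not have any point, not even a matrix-valued one. There is then no
translation relating it to the identity component.

We now describe the results. Our main one, Theorem \ref{criterion}, concerns the
Hopf algebra $\OO(G)_\sigma$ obtained by twisting the functions on a linear
algebraic group $G$ with a bicharacter $\sigma$ on the character group of a
torus of $G$. It is always affine and Noetherian. We attach to $\sigma$ a
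subgroup $N$ of $G$, which is the stabilizer of the twist modulo roots of unity.
We show that a component of $G$ which meets $N$ gives a residually
finite-dimensional direct factor of $\OO(G)_\sigma$, whereas the remaining
components give factors with no non-zero finite-dimensional module. Hence
$\OO(G)_\sigma$ is residually finite-dimensional if and only if $G=\go N$.

This yields counterexamples of Gelfand--Kirillov dimension $2$ over every field
not algebraic over a finite field (Theorem \ref{skryabin}), and there are none
of smaller dimension (Proposition \ref{minimal}). The question on Morita
equivalence has a negative answer over every algebraically closed field
(Theorem \ref{morita}). Every inclusion of finite groups can be realized as
$\go N/\go\subset G/\go$, so the quantum subgroup detected by the
finite-dimensional representations need not be normal
(Proposition \ref{nonnormal}). For a family of pointed Hopf algebras, residual
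finite-dimensionality is equivalent to torsion-freeness of a certain group of
group-like elements (Theorem \ref{pointed}). The smallest counterexample in this
family is the direct product of a polynomial ring and the first Weyl algebra.

The Hopf algebras themselves come from known constructions. Twists along tori
are a special case of the cocycle deformations of Y.~Doi \cite{Doi}; see
\cite{AST}, and \cite{LS, Rie} for compact groups. The example of
Theorem \ref{skryabin} is the algebraic form of the quantum double torus of
P.~M.~Hajac and T.~Masuda \cite{HM}, who described its decomposition into a
classical and a quantum torus. The pointed examples are infinite-dimensional
versions of the liftings of quantum linear spaces of N.~Andruskiewitsch and
H.-J.~Schneider \cite{AS}. The method of studying a twisted function algebra one
double coset at a time is due to P.~Etingof and S.~Gelaki \cite{EG1, EG2}, and
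we shall sort simple modules by the homogeneous elements annihilating them, as
in \cite{GL}. Our contribution consists of the criteria and of their
consequences for the two questions above, which to our knowledge have not been
noted before.

Our counterexamples all have non-trivial central idempotents. We do not decide
whether a \emph{prime} Noetherian Hopf algebra is residually finite-dimensional,
and we do not settle Skryabin's question over algebraic extensions of finite
fields.

In Section 2 we fix notation and recall the twisting procedure. Section 3
contains a general dichotomy for the components of a Hopf algebra. The criterion
for twisted function algebras is proved in Section 4, and in Section 5 we turn
to the two questions and to normality. Section 6 deals with the pointed case,
and Section 7 with the deformed orthogonal groups.

\section{Preliminaries}

\subsection{Residual finite-dimensionality}\
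\medskip

\noindent Algebras are associative and unital over a field $k$, and modules are
left modules unless otherwise stated. \emph{Affine} means finitely generated as
an algebra, and \emph{Noetherian} means left and right Noetherian. A Hopf
algebra is \emph{involutory} if its antipode satisfies $S^2=\mathrm{id}$.

\begin{defn}
For an algebra $R$, let $\rr(R)$ be the intersection of the annihilators of the
finite-dimensional $R$-modules. We say that $R$ is \emph{residually
finite-dimensional} if $\rr(R)=0$.
\end{defn}

This is the case as soon as the left ideals of finite codimension have zero
intersection. The property passes to subalgebras and to matrix algebras. It
holds for $R$ if it holds for a family of quotients $R/I_n$ with
$\bigcap_n I_n=0$. Moreover, $\rr(R\times R')=\rr(R)\times\rr(R')$.

\begin{lemma}\label{finite}
Assume that $R$ is finitely generated as a right module over an affine
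commutative subalgebra $A$. Then $R$ is residually finite-dimensional.
\end{lemma}

\begin{proof}
Let $0\neq x\in R$, and let $\mathfrak m$ be a maximal ideal of $A$ containing
the right annihilator of $x$ in $A$. By Krull's intersection theorem, each
element of $\bigcap_jR\mathfrak m^j$ is annihilated on the right by an element
of $1+\mathfrak m$. Hence $x\notin R\mathfrak m^j$ for some $j$. The left ideal
$R\mathfrak m^j$ has finite codimension, since $A/\mathfrak m^j$ is
finite-dimensional.
\end{proof}

\subsection{Twists of graded algebras}\
\medskip

\noindent Let $A$ be an affine commutative algebra graded by a free abelian
group $M$ of finite rank, and let $\tau:M\times M\to k^\times$ be a bicharacter.
We denote by $A^\tau$ the vector space $A$ with the associative product given on
homogeneous elements by
$$x*y=\tau(\deg x,\deg y)\,xy.$$
If we set $\kappa(m,m')=\tau(m,m')\tau(m',m)^{-1}$, then
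\begin{equation}\label{commutation}
x*y=\kappa(\deg x,\deg y)\,y*x.
\end{equation}
The product of two graded subspaces is the same in $A$ and in $A^\tau$. In
particular, the two algebras have the same graded ideals, with the same powers.

\begin{lemma}\label{twist}
The algebra $A^\tau$ is affine and Noetherian, and $\GKdim A^\tau=\GKdim A$. If
$A$ is a domain, so is $A^\tau$.
\end{lemma}

\begin{proof}
Let $V\ni1$ be a finite-dimensional graded subspace generating $A$. Its powers
are the same for the two products. Hence $V$ generates $A^\tau$, with the same
growth function. By \eqref{commutation}, $A^\tau$ is a quotient of an iterated
skew polynomial ring over $k$, so it is Noetherian. For the last assertion,
choose a total order on the group $M$ and compare leading terms.
\end{proof}

\subsection{Twisted function algebras}\label{functions}\
\medskip

\noindent In this subsection and in Section 4, $k$ is algebraically closed, of
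any characteristic. Algebraic groups and their subgroups are taken reduced. Let
$G$ be a linear algebraic group with identity component $\go$. Let $T\subset G$
be a torus with character group $\Lambda$, written additively, and let
$\sigma:\Lambda\times\Lambda\to k^\times$ be a bicharacter.

The algebra $\OO(G)$ of regular functions is graded by $\Lambda\oplus\Lambda$,
with homogeneous components
$$\OO_{\lambda,\mu}=\{f: f(sgt)=\lambda(s)\mu(t)f(g)
\text{ for all } s,t\in T,\ g\in G\}.$$
We denote by $\OO(G)_\sigma$ its twist with product
$$f*f'=\sigma(\lambda,\lambda')\sigma(\mu,\mu')^{-1}ff',\qquad
f\in\OO_{\lambda,\mu},\quad f'\in\OO_{\lambda',\mu'}.$$
Setting $\beta(\lambda,\lambda')=\sigma(\lambda,\lambda')
\sigma(\lambda',\lambda)^{-1}$, the scalars in \eqref{commutation} become
\begin{equation}\label{kappa}
\kappa\bigl((\lambda,\mu),(\lambda',\mu')\bigr)
=\beta(\lambda,\lambda')\,\beta(\mu,\mu')^{-1}.
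\end{equation}
Since $T$ is connected, each connected component $X$ of $G$ is stable under left
and right translations by $T$. Thus $\OO(X)$ is a graded direct factor of
$\OO(G)$, and we write $\OO(X)_\sigma$ for its twist. The next proposition is
standard; we recall the computation.

\begin{prop}\label{hopf}
With the comultiplication and the counit of $\OO(G)$, the algebra
$\OO(G)_\sigma$ is an involutory Hopf algebra. It is the direct product of the
algebras $\OO(X)_\sigma$, $X\in G/\go$, which are affine Noetherian domains of
Gelfand--Kirillov dimension $\dim G$.
\end{prop}

\begin{proof}
We have $\Delta(\OO_{\lambda,\mu})\subset\bigoplus_\nu
\OO_{\lambda,\nu}\otimes\OO_{\nu,\mu}$, and $\varepsilon$ vanishes on
$\OO_{\lambda,\mu}$ unless $\lambda=\mu$. It follows that $\Delta$ and
$\varepsilon$ are multiplicative for the twisted product. The antipode $S$ of
$\OO(G)$ maps $\OO_{\lambda,\mu}$ to $\OO_{-\mu,-\lambda}$. For
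$f\in\OO_{\lambda,\mu}$ set
$S_\sigma f=\sigma(\mu,\mu)\sigma(\lambda,\lambda)^{-1}Sf$. Then
\begin{align*}
\sum S_\sigma(f_{(1)})*f_{(2)}
&=\sigma(\lambda,\mu)\sigma(\lambda,\lambda)^{-1}\varepsilon(f)1
=\varepsilon(f)1,\\
\sum f_{(1)}*S_\sigma(f_{(2)})
&=\sigma(\mu,\mu)\sigma(\lambda,\mu)^{-1}\varepsilon(f)1=\varepsilon(f)1,
\end{align*}
and $S_\sigma^2=\mathrm{id}$. The rest follows from Lemma \ref{twist}.
\end{proof}

\section{The components of a Hopf algebra}

Let $k$ be any field and $\Gamma$ a finite group. The Hopf algebra $k^\Gamma$ of
functions on $\Gamma$ has a basis of orthogonal idempotents $e_\gamma$, with
$\Delta(e_\gamma)=\sum_{\alpha}e_\alpha\otimes e_{\alpha^{-1}\gamma}$. In this
section $H$ is a Hopf algebra containing $k^\Gamma$ as a central Hopf
subalgebra. An example is $\OO(G)_\sigma$, with $\Gamma=G/\go$.

\begin{defn}
The direct factors $H_\gamma=e_\gamma H$ will be called the \emph{components} of
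$H$, and $H_1$ its \emph{identity component}. We denote by $\Gamma^f$ the set of
those $\gamma\in\Gamma$ for which $H_\gamma$ has a non-zero finite-dimensional
module.
\end{defn}

A single finite-dimensional module is enough to compare a component with the
identity component.

\begin{prop}\label{components}\quad
\begin{itemize}
\item[{\rm a)}] $\Gamma^f$ is a subgroup of $\Gamma$.
\item[{\rm b)}] If $\gamma\in\Gamma^f$, then $H_\gamma$ embeds into a matrix
algebra over $H_1$.
\item[{\rm c)}] If $H_1$ is residually finite-dimensional, then
$\rr(H)=\bigoplus_{\gamma\notin\Gamma^f}H_\gamma$.
\end{itemize}
\end{prop}

\begin{proof}
a) The counit shows that $1\in\Gamma^f$. The tensor product of an
$H_\gamma$-module and an $H_\delta$-module is an $H_{\gamma\delta}$-module, and
$\Gamma$ is finite.

b) Let $\rho:H\to\End(Z)$ be a non-zero finite-dimensional representation with
$\rho(e_\gamma)=1$, and consider the algebra homomorphism
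$$\varphi=(\rho\otimes\mathrm{id})\Delta:H\to\End(Z)\otimes H.$$
Since $\varphi(e_\gamma)=1\otimes e_1$, it maps $H_\gamma$ into
$\End(Z)\otimes H_1$. The linear map
$\psi(a\otimes h)=\sum a\rho(Sh_{(1)})\otimes h_{(2)}$ satisfies
$\psi\varphi(h)=1\otimes h$, so $\varphi$ is injective.

c) By b), $\rr(H_\gamma)=0$ for $\gamma\in\Gamma^f$. For the other components,
$\rr(H_\gamma)=H_\gamma$ by definition.
\end{proof}

The problem is therefore whether $\Gamma^f$ can be a proper subgroup.

\section{Finite-dimensional representations of twisted function algebras}

We keep the notation of Subsection \ref{functions}. The aim of this section is
to compute $\Gamma^f$ for $\OO(G)_\sigma$, and to show that the corresponding
components are residually finite-dimensional.

\subsection{The stabilizer of a twist}\
\medskip

\noindent For a torus $D$ we denote by $V(D)$ its character group tensored with
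$\Qset$. Restriction to a subtorus is surjective on these spaces, and a subtorus
is determined by the kernel of the restriction. If $g\in G$ and $\mu$ is a
character of a torus $D\subset G$, then $g\mu$ denotes the character
$s\mapsto\mu(g^{-1}sg)$ of $gDg^{-1}$.

The kernel of the natural map from $k^\times$ to the rational vector space
$\Omega=k^\times\otimes_\Zset\Qset$ consists of the roots of unity. The
bicharacter $\beta$ induces an alternating $\Qset$-bilinear map
$$\bb:V(T)\times V(T)\to\Omega.$$
Let $T_0\subset T$ be the subtorus for which the kernel of $V(T)\to V(T_0)$ is
the radical of $\bb$. Then $\bb$ descends to a bilinear map on $V(T_0)$, which
we denote by the same symbol.

\begin{defn}
The \emph{stabilizer} of $\sigma$ is the subgroup $N$ of those $g\in G$ such
that $gT_0g^{-1}=T_0$ and $\bb(g\nu,g\nu')=\bb(\nu,\nu')$ for all
$\nu,\nu'\in V(T_0)$.
\end{defn}

Note that $N$ contains $T$ and the centre of $G$. We next characterize its
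elements in terms of the grading. For $g\in G$, let
$M_g\subset\Lambda\oplus\Lambda$ be the subgroup generated by the degrees of the
homogeneous functions which do not vanish at $g$. It makes no difference whether
we use functions on $G$ or on the component containing $g$.

\begin{lemma}\label{lattice}
Let $g\in G$, and let $D$ be the identity component of $T\cap gTg^{-1}$. Then
$$M_g\otimes\Qset=\{(\lambda,\mu)\in V(T)\oplus V(T):
\lambda|_D=(g\mu)|_D\}.$$
\end{lemma}

\begin{proof}
We regard $\Lambda\oplus\Lambda$ as the character group of $T\times T$. A
homogeneous function which vanishes at $g$ vanishes on $TgT$. Hence $(s,t)$ lies
in the common kernel $K$ of the elements of $M_g$ if and only if $f(sgt)=f(g)$
for every homogeneous $f$, that is, if and only if $sgt=g$. It follows that
$$K^\circ=\{(s,g^{-1}s^{-1}g):s\in D\}.$$
A character of $T\times T$ is trivial on $K^\circ$ if and only if some non-zero
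multiple of it lies in $M_g$, and this gives the formula.
\end{proof}

\begin{prop}\label{stabilizer}
An element $g\in G$ belongs to $N$ if and only if all the values of $\kappa$ on
$M_g\times M_g$ are roots of unity.
\end{prop}

\begin{proof}
By \eqref{kappa}, the second condition means that
\begin{equation}\label{isotropic}
\bb(\lambda,\lambda')=\bb(\mu,\mu')\qquad\text{for all }
(\lambda,\mu),(\lambda',\mu')\in M_g\otimes\Qset.
\end{equation}
Let $D$ be as in Lemma \ref{lattice}. If $g\in N$, then
$T_0=gT_0g^{-1}\subset D$. Every $(\lambda,\mu)\in M_g\otimes\Qset$ therefore
satisfies $\lambda|_{T_0}=g(\mu|_{T_0})$, and \eqref{isotropic} follows.

Conversely, assume \eqref{isotropic}. The maps $\lambda\mapsto\lambda|_D$ and
$\mu\mapsto(g\mu)|_D$ from $V(T)$ to $V(D)$ are both surjective. By
Lemma \ref{lattice}, $M_g\otimes\Qset$ thus projects onto each of the two
summands $V(T)$. Letting $(\lambda',\mu')$ vary in \eqref{isotropic}, we see
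that $\lambda$ lies in the radical of $\bb$ if and only if $\mu$ does. In other
words,
\begin{equation}\label{radicals}
\lambda|_{T_0}=0\iff\mu|_{T_0}=0,\qquad\text{for }
(\lambda,\mu)\in M_g\otimes\Qset.
\end{equation}

If $\lambda|_D=0$, then $(\lambda,0)\in M_g\otimes\Qset$, so
$\lambda|_{T_0}=0$. This shows that $T_0\subset D$. The pairs $(0,\mu)$ show in
the same way that $gT_0g^{-1}\subset D$. Now every $\nu\in V(D)$ can be written
as $\nu=\lambda|_D=(g\mu)|_D$, and \eqref{radicals} says that $\nu$ vanishes on
$T_0$ if and only if it vanishes on $gT_0g^{-1}$. Hence $gT_0g^{-1}=T_0$.

We now have $\lambda|_{T_0}=g(\mu|_{T_0})$ for
$(\lambda,\mu)\in M_g\otimes\Qset$, and $\mu|_{T_0}$ ranges over all of
$V(T_0)$. Therefore \eqref{isotropic} says that $g$ preserves $\bb$.
\end{proof}

\subsection{The criterion}\
\medskip

\noindent We can now prove the main result.

\begin{thm}\label{criterion}
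Let $X$ be a connected component of $G$. The following conditions are
equivalent:
\begin{itemize}
\item[{\rm a)}] $\OO(X)_\sigma$ is residually finite-dimensional,
\item[{\rm b)}] $\OO(X)_\sigma$ has a non-zero finite-dimensional module,
\item[{\rm c)}] $X$ meets the stabilizer $N$ of $\sigma$.
\end{itemize}
\end{thm}

\begin{proof}
Set $R=\OO(X)_\sigma$. The implication a)$\Rightarrow$b) is clear.

b)$\Rightarrow$c) Let $Z$ be a simple $R$-module of finite dimension $d$. If $f$
is homogeneous, then $f*R=R*f$ by \eqref{commutation}, so $fZ$ is a submodule.
Hence $f$ acts either as zero or invertibly.

Let $I$ be the span of the homogeneous elements acting as zero. It is a proper
graded ideal of $R$, hence also a proper ideal of $\OO(X)$. By the
Nullstellensatz, the elements of $I$ have a common zero $g\in X$. Let $f,f'$ be
homogeneous functions which do not vanish at $g$. They do not lie in $I$, so they
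act invertibly on $Z$. Taking determinants in \eqref{commutation} gives
$\kappa(\deg f,\deg f')^d=1$. Since $\kappa$ is a bicharacter, $\kappa^d=1$ on
$M_g\times M_g$. Thus $g\in N$, by Proposition \ref{stabilizer}.

c)$\Rightarrow$a) Let $g\in X\cap N$. Choose homogeneous generators
$f_1,\dots,f_r$ of $\OO(X)$, numbered so that $f_i(g)=0$ exactly for $i\leq p$.
They also generate $R$. The ideal $J$ generated by $f_1,\dots,f_p$ is a proper
graded ideal of the Noetherian domain $\OO(X)$, so $\bigcap_nJ^n=0$ by Krull's
theorem. Each $J^n$ is an ideal of $R$, and it suffices to show that $R/J^n$ is
residually finite-dimensional for all $n\geq1$.

For $i>p$ the degree of $f_i$ lies in $M_g$. By Proposition \ref{stabilizer},
there is $\ell\geq1$ such that $\kappa(\deg f_i,\deg f_j)^\ell=1$ for all
$i,j>p$. The $\ell$-th powers of $f_{p+1},\dots,f_r$ therefore generate a
commutative subalgebra $A$ of $R/J^n$. On the other hand, the $n$-th powers of
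$f_1,\dots,f_p$ vanish in $R/J^n$. As the generators commute up to scalars,
$R/J^n$ is spanned, as a right $A$-module, by the finitely many ordered
monomials in which $f_i$ has exponent less than $n$ for $i\leq p$, and less than
$\ell$ for $i>p$. We conclude by Lemma \ref{finite}.
\end{proof}

\begin{cor}\label{quotient}
The ideal $\rr(\OO(G)_\sigma)$ consists of the functions vanishing on the open
subgroup $\go N$, and the largest residually finite-dimensional quotient of
$\OO(G)_\sigma$ is the Hopf algebra $\OO(\go N)_\sigma$. In particular,
$\OO(G)_\sigma$ is residually finite-dimensional if and only if $G=\go N$.
\end{cor}

\begin{proof}
The components which meet $N$ are those contained in $\go N$. Apply
Proposition \ref{hopf} and Theorem \ref{criterion}.
\end{proof}

\begin{rem}
The condition $G=\go N$ holds whenever $G$ is connected. It also holds if the
values of $\beta$ are roots of unity, for then $T_0$ is trivial and $N=G$.
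\end{rem}

\section{The questions of Skryabin and of Brown and Goodearl}

\subsection{A counterexample of least dimension}\
\medskip

\noindent Let $G\subset\GL_2$ be the group of monomial matrices and $T=\go$ the
diagonal torus, so that $\Lambda=\Zset\epsilon_1\oplus\Zset\epsilon_2$. For
$q\in k^\times$ set $\sigma(\lambda,\mu)=q^{\lambda_1\mu_2}$ and
$H_q=\OO(G)_\sigma$. The Hopf algebra $\OO(G)$ and its grading are defined over
the prime field. Hence $H_q$ makes sense for an arbitrary field $k$, and the
proof of Proposition \ref{hopf} applies unchanged. This is the quantum double
torus of \cite{HM}.

The matrix coefficient $u_{ij}$ has degree $(\epsilon_i,\epsilon_j)$. The
functions on the two components of $G$ are the Laurent polynomials in
$u_{11},u_{22}$ and in $u_{12},u_{21}$, respectively. By \eqref{kappa},
\begin{equation}\label{doubletorus}
H_q\simeq k[a^{\pm1},d^{\pm1}]\ \times\
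k\langle b^{\pm1},c^{\pm1}\rangle/(bc-q^2cb),
\end{equation}
where $a=u_{11}$, $b=u_{12}$, $c=u_{21}$, $d=u_{22}$. The comultiplication is
given by $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$.

\begin{thm}\label{skryabin}
Let $k$ be a field which is not algebraic over a finite field. There is an
affine, Noetherian, involutory Hopf algebra over $k$, of Gelfand--Kirillov
dimension $2$, which is not residually finite-dimensional. If the characteristic
of $k$ is not $2$, it may be taken cosemisimple.
\end{thm}

\begin{proof}
Choose $q\in k^\times$ which is not a root of unity, and consider $H_q$. By
Proposition \ref{hopf}, it is affine, Noetherian and involutory, of
Gelfand--Kirillov dimension $2$. If the second factor of \eqref{doubletorus}
had a module of finite dimension $n>0$, taking determinants would give
$q^{2n}=1$. This factor is therefore contained in $\rr(H_q)$. Finally, $H_q$
coincides with $\OO(G)$ as a coalgebra, and $G$ is linearly reductive if the
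characteristic is not $2$.
\end{proof}

In terms of Corollary \ref{quotient}, here $T_0=T$, the antidiagonal matrices
change the sign of $\bb$, and $N=T$. Known results show that the dimension
cannot be lowered.

\begin{prop}\label{minimal}
A Noetherian Hopf algebra $H$ with $\GKdim H<2$ is residually
finite-dimensional.
\end{prop}

\begin{proof}
A Noetherian Hopf algebra of finite Gelfand--Kirillov dimension is affine
\cite[Corollary 0.3]{HTWZ}. By Bergman's gap theorem \cite[Theorem 2.5]{KL},
$\GKdim H\leq1$. An affine algebra of Gelfand--Kirillov dimension at most $1$
satisfies a polynomial identity \cite{SSW}. A Noetherian Hopf algebra with a
polynomial identity is residually finite-dimensional \cite[Corollary 3.3]{HTWZ}.
\end{proof}

\subsection{Minimal prime factors}\
\medskip

\noindent For the question of Brown and Goodearl, roots of unity are allowed as
well.

\begin{thm}\label{morita}
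If $q^2\neq1$, the two minimal prime factors of $H_q$ are not Morita equivalent.
Hence, over every algebraically closed field, there is an affine Noetherian Hopf
algebra, finite over its centre, whose minimal prime factors are not Morita
equivalent.
\end{thm}

\begin{proof}
The minimal prime factors are the two domains in \eqref{doubletorus}. Call them
$A$ and $B$, with $A$ commutative, and let $F$ be the field of fractions of $A$.
If they were Morita equivalent, we would have $B\simeq\End_A(P)$ for a finitely
generated projective $A$-module $P$ of some rank $n\geq1$. Then
$B\otimes_AF\simeq M_n(F)$ would be a central localization of a domain, forcing
$n=1$. Hence $B$ would embed into $F$, whereas it is not commutative.

For the second assertion, let $q$ be a root of unity of order $\ell>2$. Then
$b^\ell$ and $c^\ell$ are central, and $H_q$ is finite over its centre.
\end{proof}

\subsection{Non-normality of the residually finite-dimensional quotient}\
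\medskip

\noindent Let $\pi:H\to\bar H$ be a surjective homomorphism of Hopf algebras,
which we think of as a quantum subgroup. We call it \emph{normal} if the
algebras of left and right coinvariants coincide,
$$\{h:(\pi\otimes\mathrm{id})\Delta(h)=1\otimes h\}
=\{h:(\mathrm{id}\otimes\pi)\Delta(h)=h\otimes1\}.$$
These spaces are not affected by twisting. For the quotient of
Corollary \ref{quotient} they consist of the functions on $\go N\backslash G$
and on $G/\go N$. The quotient is thus normal if and only if $\go N$ is a normal
subgroup of $G$.

\begin{prop}\label{nonnormal}
Let $k$ be algebraically closed and not algebraic over a finite field. Let
$\Gamma_0$ be a subgroup of a finite group $\Gamma$. There is a twisted function
algebra $\OO(G)_\sigma$ with $G/\go=\Gamma$ and $\Gamma^f=\Gamma_0$. In
particular, the largest residually finite-dimensional quotient of a Noetherian
Hopf algebra need not be normal.
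\end{prop}

\begin{proof}
Let $T$ be the product of copies of $k^\times\times k^\times$ indexed by
$\Gamma/\Gamma_0$, and let $G=T\rtimes\Gamma$, where $\Gamma$ permutes the
copies. Denote by $o$ the coset $\Gamma_0$, and set
$\sigma(\lambda,\mu)=q^{\lambda_{o,1}\mu_{o,2}}$, with $q$ not a root of unity.
Then $T_0$ is the copy indexed by $o$. An element of $\Gamma$ normalizes $T_0$
if and only if it lies in $\Gamma_0$, in which case it centralizes $T_0$. Hence
$N=T\rtimes\Gamma_0$, and Theorem \ref{criterion} applies.
\end{proof}

\section{Pointed Hopf algebras and torsion}

We next show that the same phenomenon occurs for Hopf algebras generated by
group-like and skew-primitive elements. In this section $k$ has characteristic
zero.

Let $E$ be a finitely generated abelian group, let $g_1,\dots,g_n\in E$, and let
$(a_{ij})$ be an antisymmetric $n\times n$ matrix over $k$. We denote by $U$ the
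algebra generated over the central subalgebra $kE$ by $x_1,\dots,x_n$, with
relations
\begin{equation}\label{relations}
x_ix_j-x_jx_i=a_{ij}(1-g_ig_j).
\end{equation}
Since the right hand sides are central, $U$ is an iterated Ore extension of $kE$
by derivations. It is therefore affine and Noetherian, and the ordered monomials
$x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ form a basis over $kE$.

We declare the elements of $E$ to be group-like, and we set
$$\Delta(x_i)=x_i\otimes1+g_i\otimes x_i,\qquad\varepsilon(x_i)=0,\qquad
S(x_i)=-g_i^{-1}x_i.$$
These formulas respect \eqref{relations}. Indeed,
\begin{align*}
[\Delta(x_i),\Delta(x_j)]&=[x_i,x_j]\otimes1+g_ig_j\otimes[x_i,x_j]
=a_{ij}(1-g_ig_j\otimes g_ig_j),\\
[S(x_j),S(x_i)]&=a_{ij}(1-g_i^{-1}g_j^{-1}).
\end{align*}
Thus $U$ is a pointed, involutory Hopf algebra. Let $E'$ be the subgroup of $E$
generated by the products $g_ig_j$ with $a_{ij}\neq0$.

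\begin{thm}\label{pointed}
Let $k$ be algebraically closed of characteristic zero. Then $U$ is residually
finite-dimensional if and only if $E'$ is torsion-free.
\end{thm}

\begin{proof}
Assume first that $E$ itself is torsion-free, and let $\mathfrak a$ be the
augmentation ideal of $kE$. Set
$$F_m=\sum_{2s+|\alpha|\geq m}\mathfrak a^sx^\alpha.$$
By \eqref{relations}, $x_jx^\alpha$ is the sum of an ordered monomial of degree
$|\alpha|+1$ and of ordered monomials of degree $|\alpha|-1$ with coefficients
in $\mathfrak a$. Hence $F_m$ is a left ideal. It has finite codimension, and
$\bigcap_mF_m=0$ because $\bigcap_s\mathfrak a^s=0$ in the Laurent polynomial
ring $kE$. So $U$ is residually finite-dimensional in this case.

In general, let $E^t$ be the torsion subgroup of $E$ and $\Gamma$ its character
group. Then $kE^t\simeq k^\Gamma$ is a central Hopf subalgebra of $U$, and the
component $U_\chi$ is the quotient of $U$ by the relations $t=\chi(t)$,
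$t\in E^t$. The identity component is the algebra attached to $E/E^t$ and to the
images of the $g_i$, so it is residually finite-dimensional. By
Proposition \ref{components}c, it remains to show that $\Gamma^f$ consists of
the characters which are trivial on $E'\cap E^t$.

On a simple finite-dimensional $U_\chi$-module, $E$ acts through a character
$\tilde\chi$ extending $\chi$. Taking traces in \eqref{relations}, we find
$\tilde\chi(g_ig_j)=1$ whenever $a_{ij}\neq0$. Hence $\chi$ is trivial on
$E'\cap E^t$. Conversely, such a $\chi$ extends to a character of $E'E^t$ which
is trivial on $E'$, and then to a character of $E$, since $k^\times$ is
divisible. Letting each $x_i$ act as zero, we obtain a one-dimensional
$U_\chi$-module.
\end{proof}

\begin{ex}
Let $E=\{1,g\}$, $n=2$, $g_1=g$, $g_2=1$ and $a_{12}=1$. Then $U$ is generated
by a central group-like element $g$ of order $2$, a skew-primitive element $x$
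and a primitive element $y$, with $xy-yx=1-g$. Specializing $g$ to $\pm1$ gives
$$U\simeq k[x,y]\times A_1(k),$$
where $A_1(k)$ is the first Weyl algebra. This is a pointed counterexample to
Skryabin's question, of Gelfand--Kirillov dimension $2$, over every field of
characteristic zero.
\end{ex}

\section{An example: the $\theta$-deformed orthogonal groups}

We finally apply the criterion to a family arising in noncommutative geometry.
Let $k=\Cset$, $G=\Orth(m)$ and $n=\lfloor m/2\rfloor$. Let $T$ be a maximal
torus, and let $\pm\epsilon_1,\dots,\pm\epsilon_n$ be the non-zero weights of
the vector representation. We set $q_{ij}=\beta(\epsilon_i,\epsilon_j)$.

When $\sigma$ has values of modulus $1$, $\OO(G)_\sigma$ is the Hopf algebra of
a Rieffel deformation \cite{Rie} of the compact orthogonal group. It is the
$\theta$-deformed orthogonal group of A.~Connes and M.~Dubois-Violette
\cite{CDV}. We shall call $\sigma$ \emph{generic} if the numbers $q_{ij}$,
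$i<j$, are multiplicatively independent.

\begin{thm}
Let $\sigma$ be generic. Then $\OO(\Orth(m))_\sigma$ fails to be residually
finite-dimensional if and only if $m$ is a multiple of $4$ and $m\geq8$.
\end{thm}

\begin{proof}
By Corollary \ref{quotient}, we have to decide whether $N$ contains an element
of determinant $-1$. If $m$ is odd, the scalar matrix $-1$ is such an element.
If $m=2$, then $\bb=0$ and $N=G$.

Assume that $m=2n$ with $n\geq2$. Genericity means that $\bb$ is injective as a
linear map $\bigwedge^2V(T)\to\Omega$. Its radical is then zero, so $T_0=T$.
Moreover, an automorphism $w$ of $V(T)$ preserves $\bb$ if and only if
$\bigwedge^2w=\mathrm{id}$. The normalizer of $T$ in $\Orth(2n)$ acts on $V(T)$
as the full group of signed permutations of the $\epsilon_i$, with kernel $T$.
An element inducing a signed permutation with $s$ changes of sign has
determinant $(-1)^s$.

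If $n=2$, the signed permutation $\epsilon_1\mapsto\epsilon_2$,
$\epsilon_2\mapsto-\epsilon_1$ fixes $\epsilon_1\wedge\epsilon_2$ and has one
change of sign. Hence $N\not\subset\SO(4)$.

If $n\geq3$, a signed permutation fixing all the $\epsilon_i\wedge\epsilon_j$
preserves every pair $\{i,j\}$. It is thus diagonal, and all of its signs agree.
It follows that $N/T=\{\pm\mathrm{id}\}$. The elements inducing $-\mathrm{id}$
have determinant $(-1)^n$, so $N\subset\SO(2n)$ if and only if $n$ is even.
\end{proof}

\begin{rem}
For $m=8,12,16,\dots$ and generic $\sigma$, every finite-dimensional
representation of $\OO(\Orth(m))_\sigma$ therefore factors through
$\OO(\SO(m))_\sigma$. The determinant is a central group-like element of order
$2$ which acts as the identity on every finite-dimensional module.
\end{rem}

\end{document}
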